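\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\sgn{sgn}
\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}

\begin{document}

\title{Plancherel--Rotach lower bounds for orthogonal polynomials with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the orthonormal functions $w^{1/2}p_n$ for an arbitrary weight $w$, and show that the growth of the Hermite functions is the least possible. If half the distance between the extreme zeros, $r_n$, grows at most polynomially, then $\int p_n^4w^2\,dx\ge(1+o(1))\log n/(\pi^2r_n)$ for almost all $n$, with equality for the Hermite weight. For $4<p\le\infty$, the Hermite orders of growth in $L^p$ are lower bounds in the mean for every weight. It follows that the exponent $\frac16-\frac1{2m}$ conjectured by Dai, Ismail and Wang is a lower bound for all weights with a tail of order $m$, in the determinate and indeterminate cases alike. An example shows that it is not an upper bound. We also prove that no weight on a bounded interval gives mean convergence outside $4/3<p<4$.
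\end{abstract}

\section{Introduction}

Plancherel--Rotach asymptotics describe an orthogonal polynomial of large degree on the scale of its extreme zeros. In the classical cases, the polynomial multiplied by the square root of the weight oscillates between these zeros and decays rapidly outside them. In the transition region it follows an Airy function, and there it exceeds its typical size by a factor $n^{1/6}$; see \cite[Sec. 8.22]{Sze}. The same picture has been established for exponential weights by Riemann--Hilbert analysis \cite{DKMVZ,KM}, and for polynomials with explicit recurrence coefficients by difference equation methods \cite{DIW}. All these results require regularity of the weight or of the coefficients. We ask what remains true without any.

By a weight we mean a probability density $w$ on $\R$ with finite moments. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
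 xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x),\qquad a_n>0 \quad(n\ge1),
\end{equation}
with $p_{-1}=0$ and $p_0=1$. Let $x_{n,1}>\cdots>x_{n,n}$ be the zeros of $p_n$, and put
\[
 \ph_n=w^{1/2}p_n,\qquad \rho_n=\ph_n^2,\qquad r_n=\tfrac12(x_{n,1}-x_{n,n}).
\]
By interlacing, $r_n$ is increasing. The norms $\|\cdot\|_p$ refer to Lebesgue measure and may be infinite, and $|X|$ is the Lebesgue measure of a set $X$. For the Freud weights $\mathrm{const}\cdot e^{-|x|^m}$, $m>1$, which include the Hermite weight, it is known \cite{LM,LL} that
\begin{equation}\label{freud}
 \|\ph_n\|_4^4\asymp\frac{\log n}{r_n},\qquad
 \|\ph_n\|_p^2\asymp r_n^{\frac2p-1}n^{\frac13-\frac4{3p}}\quad(4<p\le\infty).
\end{equation}
Finer results for the Hermite weight are in \cite{ADST}.

Dai, Ismail and Wang \cite{DIW} found the same Airy behavior for four families from indeterminate moment problems. They conjectured that it is dictated by the tail of the weight alone \cite[Conj. 6.1]{DIW}. Namely, if $-\log w(x)$ is of order $x^m$, then the large transition point $t_n$ should be $O(n^{1/m})$, and
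\begin{equation}\label{conj}
 \ph_n\bigl(t_n(1+sn^{-2/3})\bigr)\sim \hat c(s)\,n^{k},\qquad k=\frac16-\frac1{2m}.
\end{equation}
Under a tail condition alone the recurrence coefficients can be very irregular, and no asymptotic formula is available.

Little seems to be known about lower bounds in this generality. The closest earlier result is that of M\'at\'e, Nevai and Totik \cite{MNT}. It implies that $\|\ph_n\|_4\to\infty$, with no rate, when $w$ is supported in $[-1,1]$ and positive there almost everywhere. Related in spirit are the theorems of Deift and Simon \cite{DS} and Remling \cite{Rem} on the structure which absolutely continuous spectrum imposes on bounded Jacobi matrices.

In this paper we prove that the orders in \eqref{freud} are lower bounds for all weights. At the critical index $p=4$ we also find the best constant: if $r_n$ grows at most polynomially, then
\begin{equation}\label{main4}
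 \int_\R p_n^4w^2\,dx\ \ge\ (1+o(1))\,\frac{\log n}{\pi^2r_n}
\end{equation}
along a set of degrees of density one, and the Hermite weight gives equality. For $4<p\le\infty$, every weight and every $N\ge N_0$,
\begin{equation}\label{mainp}
 \frac1N\sum_{N/2\le n<N}\|\ph_n\|_p^2\ \ge\ c\,r_N^{\frac2p-1}N^{\frac13-\frac4{3p}},
\end{equation}
where $c>0$ and $N_0$ are absolute constants. Thus the relation between $k$ and $m$ in \eqref{conj} is the case of equality in a universal inequality. We assume no smoothness, monotonicity or determinacy, so the results apply to every absolutely continuous solution of an indeterminate moment problem.

We shall use two classical facts, due to Hilbert and Schur \cite[Thm. 294]{HLP} and to Boole (see \cite{Loo}).

\begin{thm}\label{tools}
{\rm(i)} For real numbers $\alpha_i,\beta_i$,
\[
 \Bigl|\sum_{i\ne l}\frac{\alpha_i\beta_l}{l-i}\Bigr|\le\pi\Bigl(\sum\alpha_i^2\Bigr)^{1/2}\Bigl(\sum\beta_i^2\Bigr)^{1/2}.
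\]
{\rm(ii)} For finitely many $c_i>0$ and real $x_i$, and for $\tau>0$, the set of real $x$ with $|\sum c_i/(x-x_i)|>\tau$ has measure $2\sum c_i/\tau$.
\end{thm}

The paper is arranged as follows. In Section 2 we derive an identity for the Hilbert transforms of the densities $\rho_n$ and deduce \eqref{main4}. In Section 3, which is independent of Section 2, we use the difference equation \eqref{rec} to show that almost every block of consecutive degrees produces a peak at or beyond its own transition point. This gives \eqref{mainp}. Section 4 treats mean convergence on a bounded interval. In the last section we return to the conjecture \eqref{conj} and state what is left open.

\section{The $L^4$ norm}

We first record that $\rho_n$ has little mass far from the zeros.

\begin{prop}\label{tail}
Let $M\ge2$, let $c$ be the midpoint of $[x_{M,M},x_{M,1}]$, and let $s\ge1$ be an integer with $n+s<M$. Then, for $\eta>0$,
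\[
 \int_{|x-c|>(1+\eta)r_M}\rho_n\,dx\le(1+\eta)^{-2s}.
\]
\end{prop}

\begin{proof}
Gauss quadrature at the zeros of $p_M$ is exact for $p_n^2$ and for $(x-c)^{2s}p_n^2$. Hence $\int(x-c)^{2s}\rho_n\,dx\le r_M^{2s}$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Hilbert transform method}

Let
\[
 Hg(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(y)}{x-y}\,dy.
\]
This operator is an isometry of $L^2(\R)$. For a Lipschitz function $f$ we write $f[x,y]=(f(x)-f(y))/(x-y)$.

\begin{lem}\label{identity}
Let $j<k$ and $\ph_j,\ph_k\in L^4$. For every bounded Lipschitz function $f$,
\begin{equation}\label{id}
 \pi\int f\,(\rho_kH\rho_j-\rho_jH\rho_k)\,dx=\iint f[x,y]\,\Pi_{jk}(x,y)\,dx\,dy,
\end{equation}
where $\Pi_{jk}(x,y)=\frac12\bigl(\ph_j(x)\ph_k(y)-\ph_k(x)\ph_j(y)\bigr)^2$.
\end{lem}

\begin{proof}
For fixed $x$, the quotient $(p_j(x)p_k(y)-p_k(x)p_j(y))/(x-y)$ is a polynomial in $y$ of degree less than $k$. It is therefore orthogonal to $p_k$. With $g=\ph_j\ph_k$, this says that $p_jH\rho_k=p_kHg$ almost everywhere. Multiplying by $p_jw$, we get
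\begin{equation}\label{key}
 \rho_jH\rho_k=gHg.
\end{equation}
Next, for $u,v\in L^1\cap L^2$ we have
\begin{equation}\label{symm}
 \pi\int f\,(uHv+vHu)\,dx=\iint f[x,y]u(x)v(y)\,dx\,dy.
\end{equation}
Indeed, with the kernel restricted to $|x-y|>\ep$ this is Fubini's theorem, and the truncated transforms converge in $L^2$ as $\ep\to0$. By \eqref{key} and \eqref{symm}, the left side of \eqref{id} equals
\[
 \pi\int f(\rho_kH\rho_j+\rho_jH\rho_k)\,dx-2\pi\int f\,gHg\,dx
 =\iint f[x,y]\bigl(\rho_j(x)\rho_k(y)-g(x)g(y)\bigr)dx\,dy.
\]
Since $f[x,y]$ is symmetric, this is the right side of \eqref{id}.
\end{proof}

The left side of \eqref{id} is antisymmetric in $j$ and $k$. For increasing $f$, the right side is nonnegative whenever $j<k$, however far apart the two degrees are. This forces the norms to grow.

\begin{prop}\label{finite}
Let $n_1<\cdots<n_K$, $r>0$ and $0\le\eta<1/2$. Suppose that each $\rho_{n_i}$ has mass at most $\eta$ outside $[c-r,c+r]$. Then
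\begin{equation}\label{fin}
 \frac{\pi^2r}{K}\sum_{i=1}^K\int\ph_{n_i}^4\,dx\ \ge\ (1-2\eta)\Bigl(\log K-\frac12\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We may assume that all the integrals are finite. Put $u_i=\rho_{n_i}$, $f(x)=\max\{-r,\min\{x-c,r\}\}$ and
\[
 \Omega_{il}=\pi\int f\,(u_lHu_i-u_iHu_l)\,dx .
\]
We have $f[x,y]\ge0$ everywhere and $f[x,y]=1$ on $[c-r,c+r]^2$. By orthonormality, $\Pi_{jk}$ is a probability density on $\R^2$, and both its marginals are $(\rho_j+\rho_k)/2$. Lemma \ref{identity} therefore gives $\Omega_{il}\ge1-2\eta$ for $i<l$. Consequently,
\[
 \sum_{i<l}\frac{\Omega_{il}}{l-i}\ge(1-2\eta)\sum_{d=1}^K\frac{K-d}{d}\ge(1-2\eta)K\Bigl(\log K-\frac12\Bigr).
\]
On the other hand, applying Theorem \ref{tools}(i) at each point $x$ and then the Cauchy--Schwarz inequality, we find
\begin{align*}
 \sum_{i<l}\frac{\Omega_{il}}{l-i}&=\pi\int f\sum_{i\ne l}\frac{u_lHu_i}{l-i}\,dx\\
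 &\le\pi^2r\Bigl(\sum_i\|u_i\|_2^2\Bigr)^{1/2}\Bigl(\sum_i\|Hu_i\|_2^2\Bigr)^{1/2}
 =\pi^2r\sum_i\|u_i\|_2^2.
\end{align*}
The two estimates together give \eqref{fin}.
\end{proof}

\begin{rmk}
Both ingredients have a history. For $f(x)=x$, formula \eqref{id} may be viewed as a spectral form of the bracket $\{q_j,q_k\}=\pm\sgn(k-j)$ in the second Hamiltonian structure of the Toda lattice; see Das and Okubo \cite{DO}, and Faybusovich and Gekhtman \cite{FG} for brackets in spectral variables. Testing a triangular matrix against the Hilbert matrix is the classical way to show that triangular truncation has logarithmic norm; see Kwapie\'n and Pe\l czy\'nski \cite{KP}.
\end{rmk}

\subsection{Determination of the constant}

We can now count the degrees for which the $L^4$ norm is small.

\begin{thm}\label{thm4}
For every $\ep>0$ there is a constant $C_\ep$ such that, for every weight, every $N\ge2$ and every $T\ge0$,
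\begin{equation}\label{count}
 \#\Bigl\{2\le n\le N:\ \pi^2r_n\int p_n^4w^2\,dx\le T\Bigr\}
 \le C_\ep\Bigl(1+\log\frac{r_N}{r_2}\Bigr)e^{(1+\ep)T}.
\end{equation}
\end{thm}

\begin{proof}
Choose $\eta\in(0,1/4)$ with $(1+\eta)^2\le(1+\ep)(1-2\eta)$, and an integer $s$ with $(1+\eta)^{-2s}\le\eta$. Divide $\{2,\dots,N\}$ into classes according to the integer part of $\log(r_n/r_2)/\log(1+\eta)$. There are at most $1+\log(r_N/r_2)/\log(1+\eta)$ classes.

Fix a class, let $M$ be its largest member, and discard its at most $s+1$ members with $n\ge M-s$. By Proposition \ref{tail}, the remaining densities $\rho_n$ have mass at most $\eta$ outside one fixed interval of half-length $r=(1+\eta)r_M$. Moreover, $r\le(1+\eta)^2r_n$ throughout the class. If $K\ge1$ of the remaining degrees belong to the set in \eqref{count}, then Proposition \ref{finite} gives
\[
 (1-2\eta)(\log K-\tfrac12)\le(1+\eta)^2T.
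\]
Thus $K\le e^{1/2}e^{(1+\ep)T}$. Summing over the classes completes the proof.
\end{proof}

\begin{cor}\label{cor4}
Suppose that $\log r_N\le N^{o(1)}$. For $0<\theta<1$, at most $N^{\theta+o(1)}$ degrees $n\le N$ satisfy $\pi^2r_n\|\ph_n\|_4^4\le\theta\log n$. In particular, \eqref{main4} holds along a set of density one.
\end{cor}

\begin{proof}
Take $T=\theta\log N$ in \eqref{count}, with $\ep$ arbitrarily small. The last assertion follows by a diagonal argument as $\theta\uparrow1$.
\end{proof}

The constant cannot be improved. The Hermite asymptotics are known (cf. \cite{ADST}), but we include a short computation because the exact value matters.

\begin{prop}
For $w(x)=\pi^{-1/2}e^{-x^2}$ we have $\pi^2r_n\|\ph_n\|_4^4=\log n+O(1)$.
\end{prop}

\begin{proof}
The Fourier transform of $\rho_n$ is $e^{-\xi^2/4}L_n(\xi^2/2)$, where $L_n$ is the Laguerre polynomial. Put $c_j=4^{-j}\binom{2j}{j}$. Then $L_n=\sum_{j=0}^nc_jL_{n-j}^{(-1/2)}$, and $L_j^{(-1/2)}$ has squared norm $\sqrt\pi\,c_j$ with respect to $t^{-1/2}e^{-t}dt$. By Plancherel's theorem,
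\[
 \|\ph_n\|_4^4=\frac1{\pi\sqrt2}\int_0^\infty L_n(t)^2t^{-1/2}e^{-t}\,dt
 =\frac1{\sqrt{2\pi}}\sum_{j=0}^nc_j^2c_{n-j}.
\]
Since $c_j=(\pi j)^{-1/2}(1+O(1/j))$, the right side is $(\log n+O(1))/(\pi^2\sqrt{2n})$. Finally, $r_n=\sqrt{2n}\,(1+O(n^{-2/3}))$.
\end{proof}

\begin{rmk}
The following heuristic explains how \eqref{main4} detects the Airy scale. Suppose that $\rho_n\approx2\cos^2\theta_n(x)/(\pi\sqrt{r_n^2-x^2})$, with a rapidly varying phase, up to a distance $r_nn^{-\kappa}$ from the ends. The mean of $4\cos^4\theta$ is $3/2$, so that $\pi^2r_n\|\ph_n\|_4^4\approx\frac32\kappa\log n$. In this situation \eqref{main4} says exactly that $\kappa\ge2/3$.
\end{rmk}

\section{The $L^p$ norms for $p>4$}

Let $J$ be the Jacobi matrix of \eqref{rec}, acting on finite linear combinations of the unit vectors $e_0,e_1,\dots$. For a finite interval $U$ of indices, let $J_U$ be the corresponding principal submatrix and $\la(U)$ its largest eigenvalue. We write $J_k$ when $U=\{0,\dots,k-1\}$; the eigenvalues of $J_k$ are the zeros of $p_k$. The norm of a vector is the Euclidean norm, and $\|F\|_w^2=\int F^2w\,dx$.

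Fix $N$ and an integer $\ell\ge4$, and put $\delta=2r_N/\ell^2$. A \emph{block} is a set $I$ of $7\ell+1$ consecutive integers in $[0,N)$. Its \emph{core} $V$ is obtained by removing $\ell$ integers from each end. We define
\[
 E(I)=\la(V).
\]
This number replaces the large transition point. If the coefficients have constant values $a$ and $b$ on $I$, then $E(I)=b+2a\cos(\pi/(5\ell+2))$. To measure concentration at or beyond $E(I)$, let
\begin{equation}\label{Phi}
 \Phi_k(I)=\sup\Bigl\{\int_X\rho_k\,dx:\ X\subset[E(I)-16\delta,\infty),\ |X|\le\delta\Bigr\},
 \qquad\Phi(I)=\sum_{k\in I}\Phi_k(I).
\end{equation}

These quantities are unchanged by an increasing affine change of variable. In the lemmas below, and in the proof of Theorem \ref{blocks}, we may therefore assume that $x_{N,N}=0$ and $x_{N,1}=1$. Then
\begin{equation}\label{normal}
 \delta=\ell^{-2},\qquad 0\le J_U\le1\quad\text{for all }U\subset[0,N).
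\end{equation}
We denote the Chebyshev polynomials by $T_d$. By Markov's inequality on $[-1,1]$ and convexity on $[1,\infty)$,
\begin{equation}\label{cheb}
 T_d(y)\ge1+d^2(y-1),\qquad y\ge-1.
\end{equation}

\subsection{Difference equation method}

We begin by showing that every block carries a fixed amount of mass near or beyond its transition point.

\begin{lem}\label{mass}
For every block $I$ there is an $F\in\operatorname{span}\{p_k:k\in I\}$ with $\|F\|_w=1$ and
\[
 \int_{x>E(I)-16\delta}F^2w\,dx\ge324^{-2}.
\]
\end{lem}

\begin{proof}
Put $E_*=E(I)-16\delta$ and $U_0=V$. Given an interval $U_j$ with $V\subset U_j\subset I$, let $\Delta_j=\la(U_j)-E_*$, so that $16\delta\le\Delta_j\le2$. Let $d_j$ be the largest odd integer not exceeding $2\Delta_j^{-1/2}$. Then
\[
 4/9\le d_j^2\Delta_j\le4.
\]
Form $U_{j+1}$ by adding $d_j$ indices at each end of $U_j$, and stop at the first $j$ with $\Delta_{j+1}\le4\Delta_j$. Up to that step we have $\Delta_j\ge4^j\cdot16\delta$, and hence $d_j\le2^{-j-1}\ell$. So all the intervals lie in $I$, and the process does stop.

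For the final $j$, write $d=d_j$ and $\Delta=\Delta_j$. Let $\psi$ be a unit eigenvector of $J_{U_j}$ for $\la(U_j)$, and set
\[
 F=\sum_{k\in U_j}\psi_kp_k,\qquad P(x)=T_d(1+x-E_*)-1.
\]
As $J$ is tridiagonal, $P(J)\psi=P(J_{U_{j+1}})\psi$. The spectrum of $J_{U_{j+1}}$ lies in $[0,E_*+4\Delta]$, where $0\le1+x-E_*\le1+4\Delta$. On this interval we have $P(x)\ge d^2(x-E_*)$ by \eqref{cheb}, and
\[
 |P|\le\max\{2,\cosh(d\sqrt{8\Delta})\}\le\cosh(4\sqrt2)<144.
\]
It follows that
\[
 \int PF^2w\,dx\ge d^2\langle\psi,(J-E_*)\psi\rangle=d^2\Delta\ge\frac49,
 \qquad\int P^2F^2w\,dx\le144^2.
\]
Since $d$ is odd, $P\le0$ on the whole half-line $x\le E_*$. The Cauchy--Schwarz inequality now gives
\[
 \frac49\le144\Bigl(\int_{x>E_*}F^2w\,dx\Bigr)^{1/2},
\]
which is the assertion.
\end{proof}

Our next aim is to show that a later block confines this mass to a small set, unless the transition point has moved to the right. The following weak type estimate does not use \eqref{normal}.

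\begin{lem}\label{weak}
Let $F$ and $R$ be nonzero real polynomials with $\deg F+\deg R<k$. Then, for $\tau>0$,
\[
 \bigl|\{x:\ |F(x)R(x)|>\tau|p_k(x)|\}\bigr|\le\frac4\tau\,\|F\|_w\,\|a_kR(J_k)e_{k-1}\|.
\]
\end{lem}

\begin{proof}
Let $x_i$ be the zeros of $p_k$, and let $\kappa_i=1/(a_kp_k'(x_i)p_{k-1}(x_i))$ be the Christoffel numbers. By partial fractions,
\[
 \frac{F(x)R(x)}{p_k(x)}=\sum_i\frac{c_i}{x-x_i},\qquad c_i=\kappa_iF(x_i)\,a_kR(x_i)p_{k-1}(x_i).
\]
The vectors $(\kappa_i^{1/2}p_j(x_i))_{0\le j<k}$ form an orthonormal eigenbasis of $J_k$. Hence the Cauchy--Schwarz inequality gives $\sum|c_i|\le\|F\|_w\|a_kR(J_k)e_{k-1}\|$. Now apply Theorem \ref{tools}(ii), with $\tau/2$, to the positive and the negative $c_i$ separately.
\end{proof}

We need polynomials $R$ which are large beyond $E(I)$ and for which the right side above is small. They are built from solutions of the difference equation.

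\begin{lem}\label{test}
Let $V=\{n,\dots,n+5\ell\}$ be the core of a block, and let $E=\la(V)$. There are a set $G\subset V$ of $\ell$ integers and polynomials $R_k$, $k\in G$, with $\deg R_k\le k-1-n$, such that
\[
 R_k(x)\ge1+\frac{x-E}{\delta}\quad(x\ge E),\qquad
 \sum_{k\in G}\|a_kR_k(J_k)e_{k-1}\|^2\le\delta.
\]
\end{lem}

\begin{proof}
For $j<k$, let
\[
 D_{j,k}(x)=\frac{\det(x-J_{\{j+1,\dots,k-1\}})}{a_{j+1}\cdots a_k},\qquad D_{k,k}=0,
\]
where the empty determinant is $1$. As a function of $j$, this is the solution of \eqref{rec} which vanishes at $k$ and equals $1/a_k$ at $k-1$. By induction on $k-j$,
\begin{equation}\label{Dvec}
 a_kD_{j,k}(J_k)e_{k-1}=e_j.
\end{equation}
For $j,k\in V$, the zeros of $D_{j,k}$ are at most $E$, so $D_{j,k}$ is nondecreasing on $[E,\infty)$.

Let $h$ be a positive eigenvector of $J_V$ for the eigenvalue $E$, and put $\sigma_i=1/(a_ih_{i-1}h_i)$ for $n<i\le n+5\ell$. Reduction of order gives
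\[
 D_{i-1,k}(E)=h_{i-1}h_k(\sigma_i+\cdots+\sigma_k),\qquad n<i\le k\le n+5\ell.
\]
By the eigenvalue equation and \eqref{normal}, $a_ih_{i-1}\le(E-b_i)h_i\le h_i$, and likewise $a_ih_i\le h_{i-1}$. Thus $\sigma_i\ge h_i^{-2}$ and $\sigma_i\ge h_{i-1}^{-2}$, so that
\begin{equation}\label{cross}
 D_{i-1,k}(E)^{-2}\le\frac{\sigma_i\sigma_k}{(\sigma_i+\cdots+\sigma_k)^2}.
\end{equation}

Divide the indices $n+\ell<i\le n+5\ell$ into four consecutive groups of $\ell$ indices, and call the sum of the $\sigma_i$ over a group its size. Let $G^0$ be the larger of the two middle groups (either one in case of a tie). Let $G^-$ and $G$ be its left and right neighbors. Denote the three sizes, from left to right, by $s^-,s^0,s^+$. Then $s^0\ge s^-$ or $s^0\ge s^+$.

In the first case we sum \eqref{cross} over $k\in G$. Comparison with $\int_{s^0}^\infty u^{-2}du$ bounds the sum by $\sigma_i/s^0$, and summation over $i\in G^-$ then gives at most $s^-/s^0\le1$. In the second case we sum in the opposite order. In both cases,
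\[
 \sum_{k\in G}\sum_{i\in G^-}D_{i-1,k}(E)^{-2}\le1.
\]
Put $\Lambda_k=\sum_{i\in G^-}D_{i-1,k}(E)^2$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{Lam}
 \sum_{k\in G}\Lambda_k^{-1}\le\ell^{-2}=\delta.
\end{equation}

For $k\in G$, define
\[
 Q_k(x)=\Lambda_k^{-1}\sum_{i\in G^-}D_{i-1,k}(E)D_{i-1,k}(x),\qquad R_k(x)=T_\ell(1+x-E)\,Q_k(x).
\]
Then $\deg Q_k\le k-1-n-\ell$ and $Q_k\ge1$ on $[E,\infty)$. Together with \eqref{cheb}, this gives the stated degree and lower bound for $R_k$.

By \eqref{Dvec}, the vector $v=a_kQ_k(J_k)e_{k-1}$ has norm $\Lambda_k^{-1/2}$ and is supported in $[n+\ell,k)$. Hence $T_\ell(1+J_k-E)v$ is unchanged if $J_k$ is replaced by $J_{\{n,\dots,k-1\}}$. The spectrum of the latter lies in $[0,E]$, where $|T_\ell(1+x-E)|\le1$. Therefore $\|a_kR_k(J_k)e_{k-1}\|^2\le\Lambda_k^{-1}$, and \eqref{Lam} completes the proof.
\end{proof}

\begin{lem}\label{barrier}
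Let $I$ be a block, and let $F$ be a polynomial with $\|F\|_w=1$ and $\deg F<\min I$. There is a set $X$ with $|X|\le\delta$ such that
\[
 \int_{[E(I),\infty)\setminus X}F^2w\,dx\le27\,\Phi(I).
\]
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{test}, and put $\beta_k=\|a_kR_k(J_k)e_{k-1}\|$. We have $\sum_{k\in G}\beta_k\Phi_k(I)^{1/2}\le(\delta\,\Phi(I))^{1/2}$. Since $G$ has $\ell$ elements, some $k\in G$ satisfies
\[
 \beta_k^2\,\Phi_k(I)\le\delta^2\,\Phi(I).
\]
For this $k$, let $X=\{x:|FR_k|>4\beta_k\delta^{-1}|p_k|\}$. By Lemma \ref{weak}, $|X|\le\delta$. For $x\ge E$ outside $X$,
\[
 F(x)^2w(x)\le16\beta_k^2\delta^{-2}\Bigl(1+\frac{x-E}\delta\Bigr)^{-2}\rho_k(x).
\]
Integrating over the intervals $[E+i\delta,E+(i+1)\delta)$, $i\ge0$, we obtain the bound $16\beta_k^2\delta^{-2}\Phi_k(I)\,\pi^2/6\le27\,\Phi(I)$.
\end{proof}

\subsection{Determination of the exponent}

We combine Lemmas \ref{mass} and \ref{barrier} to get the main result of this section.

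\begin{thm}\label{blocks}
For every weight, every $N$ and every $\ell\ge4$, a family of pairwise disjoint blocks contains at most $\ell^2+1$ blocks with $\Phi(I)\le10^{-7}$.
\end{thm}

\begin{proof}
Let $I$ and $I'$ be two such blocks, with $I$ to the left of $I'$. We claim that
\begin{equation}\label{advance}
 E(I')\ge E(I)+\delta.
\end{equation}
Suppose not. Take $F$ from Lemma \ref{mass} for $I$, and then $X$ from Lemma \ref{barrier} for $F$ and $I'$. The half-line $(E(I)-16\delta,\infty)$ is covered by the three sets
\[
 (E(I)-16\delta,E(I)+\delta],\qquad X\cap(E(I)-16\delta,\infty),\qquad[E(I'),\infty)\setminus X.
\]
By the Cauchy--Schwarz inequality, $F^2w\le\sum_{k\in I}\rho_k$. So the integrals of $F^2w$ over the first two sets are at most $17\Phi(I)$ and $\Phi(I)$. The integral over the third is at most $27\Phi(I')$. Hence $324^{-2}\le45\cdot10^{-7}$, which is false.

This proves \eqref{advance}. All the numbers $E(I)$ lie in $[0,1]$ and $\delta=\ell^{-2}$, so the theorem follows.
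\end{proof}

There are about $N/(7\ell)$ disjoint blocks in $[0,N)$. The exceptional ones are thus a vanishing proportion when $\ell=o(N^{1/3})$. The largest useful choice of $\ell$ gives the Airy exponent.

\begin{thm}\label{thmp}
There are absolute constants $c>0$ and $N_0$ such that \eqref{mainp} holds for every weight, every $N\ge N_0$ and every $4<p\le\infty$.

Moreover, let $\ell=\lfloor N^{1/3}/4\rfloor$, and take as many disjoint blocks as possible in $[N/2,N)$. At least half of these blocks $I$ contain a degree $n$ with
\begin{equation}\label{peak}
 \operatorname*{ess\,sup}_{x\ge E(I)-16\delta}|\ph_n(x)|\ge c\,N^{1/6}r_N^{-1/2}.
\end{equation}
\end{thm}

\begin{proof}
For large $N$, the number of blocks is at least $N/(16\ell)\ge4\ell^2$. By Theorem \ref{blocks}, at least half of them have $\Phi(I)>10^{-7}$. H\"older's inequality gives $\Phi_n(I)\le\delta^{1-2/p}\|\ph_n\|_p^2$, and hence
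\[
 \frac1N\sum_{N/2\le n<N}\|\ph_n\|_p^2\ge\frac{10^{-7}}{32\ell}\,\delta^{\frac2p-1}
 =\frac{10^{-7}}{32}\,(2r_N)^{\frac2p-1}\ell^{\,1-\frac4p}.
\]
This is \eqref{mainp}. Each of these blocks also contains an $n$ with $\Phi_n(I)\ge10^{-7}/(8\ell)$. The essential supremum of $\rho_n$ on $[E(I)-16\delta,\infty)$ is then at least $10^{-7}/(8\ell\delta)=10^{-7}\ell/(16r_N)$, which gives \eqref{peak}.
\end{proof}

\begin{rmk}
By \eqref{freud}, the estimate \eqref{mainp} is sharp up to the constant for every $p>4$. In \eqref{peak}, $\delta\asymp r_NN^{-2/3}$ is the width of the classical Airy region.
\end{rmk}

\section{Polynomials on a bounded interval}

Let $w$ vanish outside $[-1,1]$, and let
\[
 S_nf=\sum_{j<n}\ph_j\int_{-1}^1f\ph_j\,dx.
\]
We write $\|\cdot\|_{p\to p}$ for the operator norm on $L^p(-1,1)$, taken to be infinite if the operator does not act on that space. For the Legendre weight, the operators $S_n$ are uniformly bounded exactly when $4/3<p<4$; see Pollard \cite{Pol} and Newman and Rudin \cite{NR}. By \cite{MNT}, no weight which is positive almost everywhere on $[-1,1]$ has a larger range. We remove the positivity assumption and obtain rates. The reduction to rank one operators is that of \cite{NR}.

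\begin{thm}
Let $w$ be any weight vanishing outside $[-1,1]$.

{\rm(i)} For every $T$, at most $e^{T+1/2}$ degrees satisfy $\pi^2\|\ph_n\|_4^4\le T$.

{\rm(ii)} If $1\le p\le4/3$ or $4\le p\le\infty$, then $\|S_{n+1}-S_n\|_{p\to p}\to\infty$.

{\rm(iii)} If $4<p\le\infty$, then $\max_{n\le N}\|S_n\|_{p\to p}\ge c_wN^{\frac16-\frac2{3p}}$ for $N\ge N_0$, with $c_w>0$.
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{finite} with $r=1$ and $\eta=0$. In particular, $\|\ph_n\|_4\to\infty$.

Since $a_n\le1$, Lemma \ref{weak} with $F=R=1$ gives $|\{|p_n|<s\}|\le4s$ for all $n\ge1$ and $s>0$. Choose $\gamma>0$ such that $b=|\{w>\gamma\}|$ is positive, and take $s=b/8$. We obtain
\[
 \|\ph_n\|_1\ge\gamma^{1/2}b^2/16,\qquad n\ge1.
\]
Now $\|S_{n+1}-S_n\|_{p\to p}=\|\ph_n\|_p\|\ph_n\|_{p'}$, where $1/p+1/p'=1$. This expression is symmetric in $p$ and $p'$, and for $p\ge4$ it is at least a positive constant times $\|\ph_n\|_p$. Part (ii) follows from (i), and part (iii) follows from \eqref{mainp}, because $r_N\le1$.
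\end{proof}

\section{Remarks on the Moment Problem}

We return to the conjecture of \cite{DIW}. We read its hypothesis as saying that $-\log w$ has exact order $x^m$. To cover both the line and the half-line, we assume only that, for some $m,c_1,c_2>0$,
\begin{equation}\label{tails}
 w(x)\le e^{-c_1|x|^m}\ \text{ for large }|x|,\qquad w(x)\ge e^{-c_2x^m}\ \text{ for large }x>0.
\end{equation}
The first assertion of the conjecture then follows from a standard restricted range argument; cf. \cite{LL}.

\begin{prop}\label{zeros}
Under \eqref{tails}, the zeros of $p_n$ are $O(n^{1/m})$.
\end{prop}

\begin{proof}
Let $n$ be large, $t=n^{1/m}$, $\deg P<n$ and $\|P\|_w=1$. Then $\int_t^{2t}P^2dx\le e^{2^mc_2n}$. Expanding $P$ in Legendre polynomials on $[t,2t]$, we get
\[
 P(x)^2\le e^{2^mc_2n}\,\frac{n^2}{t}\Bigl(\frac{10|x|}{t}\Bigr)^{2n},\qquad|x|\ge2t.
\]
Hence, for a sufficiently large constant $L$,
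\[
 \int_{|x|>Lt}|x|P^2w\,dx\le2n^2t\int_L^\infty u\,e^{n(2^mc_2+2\log(10u)-c_1u^m)}\,du\le t.
\]
Thus $|\int xP^2w\,dx|\le(L+1)t$. The extreme zeros of $p_n$ are the extreme values of this integral over all such $P$.
\end{proof}

\begin{thm}\label{final}
Let $w$ satisfy \eqref{tails}, and let $k=\frac16-\frac1{2m}$. There is a $c>0$ such that, for all large $N$,
\[
 \frac1N\sum_{N/2\le n<N}\|\ph_n\|_\infty^2\ge cN^{2k}.
\]
In particular, $\limsup n^{-k}\|\ph_n\|_\infty>0$. Values of size at least $cN^k$ occur at or beyond the transition points, in the sense of \eqref{peak}. Also, $\|\ph_n\|_4^4\ge c\,n^{-1/m}\log n$ along a set of density one.
\end{thm}

\begin{proof}
Insert $r_N=O(N^{1/m})$ in Theorem \ref{thmp} and Corollary \ref{cor4}.
\end{proof}

There is no corresponding upper bound, even among the solutions of a single moment problem. Consider the Chen--Ismail polynomials \cite{CI}, for which $b_n=0$ and $a_n^2=4n^2(4n^2-1)$. Put
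\[
 \omega=2\int_0^1\frac{du}{\sqrt{1-u^4}},\qquad v=\frac\omega2\sqrt{\frac{|x|}2},\qquad w_0(x)=\frac1{2(\cos2v+\cosh2v)}.
\]
Here $m=1/2$, and the conjectured exponent is $-5/6$. With $\nu=n+\frac12$ and $x=8\nu^2(1+s\nu^{-2/3})$, it is shown in \cite[Cor. 2.1 and Rem. 2.4]{DIW} that
\begin{equation}\label{CIairy}
 w_0(x)^{1/2}p_n(x)=\mathrm{const}\cdot\nu^{-5/6}\bigl[\Ai(2^{-1/3}s)+o(1)\bigr],
\end{equation}
uniformly for bounded $s$, with a nonzero constant. By \cite{CI}, two of the entries of the Nevanlinna matrix are given on the real line by
\[
 B(x)=-\cos v\cosh v,\qquad D(x)=\mathrm{const}\cdot\sgn(x)\sin v\sinh v,
\]
again with a nonzero constant. In particular, $B^2+D^2\asymp1/w_0$.

\begin{prop}
For every $k>-5/6$, the Chen--Ismail polynomials have a positive continuous weight $w$ with $-\log w(x)=\omega\sqrt{|x|/2}+O(\log|x|)$ as $|x|\to\infty$, such that for any fixed $s_1<s_2$,
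\[
 \max_{s_1\le s\le s_2}\bigl|\ph_n\bigl(8\nu^2(1+s\nu^{-2/3})\bigr)\bigr|\asymp n^k.
\]
\end{prop}

\begin{proof}
Let $\alpha=(k+5/6)/2$ and
\[
 \sigma(z)=\frac1\pi\int_\R\Bigl(\frac1{z-t}+\frac t{1+t^2}\Bigr)\frac{dt}{(1+t^2)^\alpha},\qquad\im z>0.
\]
This function maps the upper half-plane into the lower one and extends continuously to $\R$. There $\im\sigma(x)=-(1+x^2)^{-\alpha}$. Also, $\re\sigma$ is bounded on $\R$, being the Hilbert transform of a Lipschitz function which lies in $L^q$ for some finite $q$.

The function $B-\sigma D$ has no real zeros. By the Nevanlinna parametrization (see \cite[Thms. 6.1 and 6.2]{DIW}), the solution of the moment problem corresponding to $\sigma$ is therefore absolutely continuous, with density
\[
 w=\frac{|\im\sigma|}{\pi|B-\sigma D|^2}.
\]
As $\sigma$ is bounded on $\R$, we have $c(\im\sigma)^2(B^2+D^2)\le|B-\sigma D|^2\le C(B^2+D^2)$. Hence
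\[
 c(1+x^2)^{-\alpha}\le w(x)/w_0(x)\le C(1+x^2)^\alpha.
\]
This gives the tail of $w$. Together with \eqref{CIairy} and $x\asymp n^2$, it also gives the upper bound $O(n^k)$.

For the lower bound, choose a closed subinterval of $[s_1,s_2]$ on which $\Ai(2^{-1/3}s)\ne0$. The corresponding $x$-interval has length of order $n^{4/3}$, while the zeros of $D$ in it are $O(n)$ apart. Between two consecutive ones, $B-(\re\sigma)D$ changes sign. At a point where it vanishes,
\[
 w=\frac{(1+x^2)^\alpha}{\pi D^2}\ge c(1+x^2)^\alpha w_0,
\]
and \eqref{CIairy} gives $|\ph_n(x)|\ge cn^k$.
\end{proof}

Thus \eqref{conj} does not follow from the tail of the weight alone. What does follow is the lower bound of Theorem \ref{final}.

\begin{rmk}
Three points remain open. For $p=4$ our lower bound holds for almost every individual degree, but for $p>4$ we have proved it only in the mean and for blocks. We do not know whether $\|\ph_n\|_\infty\ge n^{1/6-o(1)}r_n^{-1/2}$ holds along a set of density one for every weight satisfying \eqref{tails}. Next, \eqref{peak} locates the peak on one side only, and does not confine it to a window around $x_{n,1}$. Finally, we have not determined the best constant in \eqref{mainp}.
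\end{rmk}

\end{document}
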